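\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\F{\mathcal F}
\newcommand\G{\mathcal G}
\newcommand\D{\mathcal D}
\newcommand\K{\mathcal K}
\newcommand\I{\mathbf 1}
\renewcommand{\P}{\mathbb P}
\newcommand\E{\mathbb E}
\newcommand\eps{\varepsilon}
\renewcommand{\rho}{\varrho}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[The Bichteler--Dellacherie Theorem for $p$-variation]{The Bichteler--Dellacherie Theorem for $p$-variation and the size of a free lunch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Bichteler--Dellacherie Theorem, and its no free lunch version due to Beiglb\"ock, Schachermayer and Veliyev, are the case $p=1$ of a theorem which holds exactly for $1\le p<2$. A process is a good integrator for strategies whose positions are small in $\ell^q$, $1/p+1/q=1$, if and only if it is the sum of a local martingale and a process $A$ whose $p$-variation along stopping times is bounded in probability. The paths of $A$ may have infinite $p$-variation: the optimal gauge is $x^p/(\log\log(1/x))^{p-1}$.

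We also obtain an exact characterization in terms of paths. For $\theta\in(0,1)$, $\theta\neq1/2$, the gains from $N$ bounded trades are $O(N^\theta)$ almost surely if and only if, after a local martingale is removed, the same is true for a trader who knows the future. This fails for $\theta=1/2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $(\Omega,\F,(\F_t)_{0\le t\le1},\P)$ satisfy the usual conditions. Processes other than integrands are real-valued, c\`adl\`ag, adapted and start at $0$. A \emph{partition} $\pi$ is a finite sequence of stopping times $0=\tau_0\le\dots\le\tau_m=1$, and we write $\delta_jX=X_{\tau_j}-X_{\tau_{j-1}}$. A \emph{simple integrand} and its integral are given by
\begin{equation}\label{simple}
H=\sum_{j=1}^m f_j\I_{]\tau_{j-1},\tau_j]},\qquad (H\cdot S)_t=\sum_{j=1}^m f_j\,(S_{\tau_j\wedge t}-S_{\tau_{j-1}\wedge t}),
\end{equation}
with $f_j\in L^\infty(\F_{\tau_{j-1}})$. If $S$ is the price of a stock, each term with $f_j\ne0$ is a \emph{trade}: $f_j$ shares are bought at time $\tau_{j-1}$ and sold at time $\tau_j$.

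The process $S$ is a \emph{good integrator} if $\|H^n\|_\infty\to0$ implies $(H^n\cdot S)_1\to0$ in probability. By the theorem of Bichteler and Dellacherie \cite{Bi81,De80} this happens exactly when $S$ is a semi-martingale, that is, a local martingale plus a process of finite variation. Building on \cite[Theorem 7.2]{DS94}, Beiglb\"ock, Schachermayer and Veliyev showed that it suffices to test with strategies which are almost free of risk.

\begin{theorem}[{\cite[Theorem 1.6]{BSV11}}]\label{BSV}
A locally bounded process $S$ is a semi-martingale if and only if $(H^n\cdot S)_1^+\to0$ in probability for all simple integrands with $\|H^n\|_\infty\to0$ and $\|(H^n\cdot S)^-\|_\infty\to0$.
\end{theorem}

Thus every other locally bounded process offers a \emph{free lunch with vanishing risk and little investment}. The theorem does not say how little. It bounds each single position, but puts no limit on how many positions are taken. We therefore measure all of them together. Throughout, $1\le p<\infty$ and $1/p+1/q=1$. Set
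$$\|H\|_q=\inf\big\|\,|(f_1,\dots,f_m)|_{\ell^q}\big\|_{L^\infty(\P)},$$
the infimum running over the representations \eqref{simple}. For instance, $N$ trades of size $\eps N^{-1/q}$ give $\|H\|_q\le\eps$. For $p=1$ we recover the uniform norm.

\begin{definition}
$S$ is a {\sffamily good $p$-integrator} if $\|H^n\|_q\to0$ implies $(H^n\cdot S)_1\to0$ in probability. A process $A$ has {\sffamily tight $p$-variation} if the sums $V_p(A,\pi)=\sum_j|\delta_jA|^p$ are bounded in probability as $\pi$ runs through all partitions. For sufficiently integrable $X$ we put
$$Q_p(X)=\sup_\pi\E\, V_p(X,\pi),\qquad D_p(X)=\sup_\pi\E\sum_j\big|\E[\delta_jX|\F_{\tau_{j-1}}]\big|^p .$$
\end{definition}

Tight $1$-variation is the same as finite variation, so the next result contains Theorem \ref{BSV}. Stopping times used for localization take values in $[0,1]\cup\{\infty\}$.

\begin{theorem}\label{main}
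For a locally bounded process $S$ and $1\le p<\infty$ the following are equivalent.
\begin{enumerate}
\item If $\|H^n\|_q\to0$ and $\|(H^n\cdot S)^-\|_\infty\to0$, then $(H^n\cdot S)_1^+\to0$ in probability.
\item $S$ is a good $p$-integrator.
\item For each $\eps>0$ there is a stopping time $\rho$ with $\P(\rho<\infty)\le\eps$ such that $S^\rho$ is bounded and $D_p(S^\rho)<\infty$.
\end{enumerate}
If $p<2$, they are also equivalent to
\begin{enumerate}
\item[(4)] $S=M+A$, where $M$ is a local martingale and $A$ has tight $p$-variation,
\end{enumerate}
and there is then exactly one such decomposition with $A$ predictable. For every $p\ge2$ there is a bounded process which satisfies {\rm(1)--(3)} but not {\rm(4)}.
\end{theorem}

Already for $p=1$ local boundedness cannot be dropped \cite[Example 7.5]{DS94}. As in \cite[Theorem 1.7]{BSV11}, the remedy is to measure the risk in probability.

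\begin{theorem}\label{general}
For any process $S$ and $1\le p<2$ the following are equivalent.
\begin{enumerate}
\item If $\|H^n\|_q\to0$ and $\sup_t(H^n\cdot S)_t^-\to0$ in probability, then $(H^n\cdot S)_1^+\to0$ in probability.
\item $S$ is a good $p$-integrator.
\item $S=M+A$, where $M$ is a local martingale and $A$ has tight $p$-variation.
\end{enumerate}
\end{theorem}

One would like the \emph{paths} of $A$ to have finite $p$-variation. This is false for $1<p<2$, and we can say exactly by how much. The $\varphi$-variation of a path is the supremum of $\sum_i\varphi(|A_{t_i}-A_{t_{i-1}}|)$ over all $t_0<\dots<t_m$. Let
$$\psi_p(x)=x^p\,\big(\log\log(e^e+1/x)\big)^{1-p},\qquad\psi_p(0)=0 .$$

\begin{theorem}\label{paths}
Let $1<p<2$.
\begin{enumerate}
\item In Theorem \ref{general} one can choose $A$ with paths of finite $\psi_p$-variation, hence of finite $r$-variation for all $r>p$.
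\item There is a continuous good $p$-integrator $S$ such that $S-M$ has a.s.\ infinite $\varphi$-variation for every local martingale $M$ and every $\varphi\ge0$ with $\varphi(x)/\psi_p(x)\to\infty$ as $x\downarrow0$.
\end{enumerate}
\end{theorem}

In particular we obtain an intrinsic description of the processes for which the integrals of It\^o and Young can be combined. Norvai\v sa \cite{No01} calls them $(2-\eps)$-semimartingales. Let $\|H\|_{q\text{-var}}$ be the essential supremum of the $q$-variation norm of the paths of $H$.

\begin{corollary}\label{young}
$S$ is the sum of a local martingale and a process with paths of finite $p$-variation for some $p<2$ if and only if, for some $2<q<\infty$, the map $H\mapsto(H\cdot S)_1\in L^0(\P)$ is continuous on the simple integrands normed by $\|\cdot\|_{q\text{-}\mathrm{var}}$.
\end{corollary}

The iterated logarithm disappears if we count the trades and ask for almost sure bounds. Let $TV_N(A)$ be the supremum of $\sum_{i\le N}|A_{t_i}-A_{s_i}|$ over $N$ non-overlapping intervals $[s_i,t_i]$. This is what a trader who knows the whole path of $A$ can earn with $N$ trades of size at most $1$.

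\begin{theorem}\label{prophet}
Let $0<\theta<1$, $\theta\ne\frac12$. For any process $S$ the following are equivalent.
\begin{enumerate}
\item For every sequence $(H^N)_{N\ge1}$ of simple integrands such that $|H^N|\le1$ and $H^N$ has at most $N$ trades, $(H^N\cdot S)_1=O(N^\theta)$ almost surely.
\item $S=M+A$, where $M$ is a local martingale and $TV_N(A)=O(N^\theta)$ almost surely.
\end{enumerate}
For $\theta>\frac12$ one may take $M=0$. For $\theta=\frac12$ there is a bounded continuous process which satisfies {\rm(1)} but not {\rm(2)}.
\end{theorem}

The implied constants are random, and in (1) they may depend on the sequence. For $\theta=0$, with (1) read as boundedness in probability, this is again the Bichteler--Dellacherie Theorem. We do not have a description of (1) in terms of paths when $\theta=\frac12$.

\begin{remark}
Other refinements of the Bichteler--Dellacherie Theorem use long-only strategies \cite{KP11}, Riemann sums of continuous integrands \cite{BS14}, markets with transaction costs \cite{KM22}, or positions computed by neural networks \cite{AS26}. They all produce a semi-martingale and so concern $p=1$. Integrals with respect to processes of bounded $p$-variation, with or without a martingale part, are constructed in \cite{Be89,No01,FZ23}; our results are converses to such constructions. For power variation along stopping times see also \cite{KT11}. The closest decomposition theorems for $p>1$ that we know come from stochastic sewing \cite{Le20,DFP26}. They assume moment bounds for conditional increments, whereas no integrability is assumed here.
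\end{remark}

\section{The idea of the proof}

From \cite{BSV11} we take the general plan: bet on the conditional drift, bound the discrete Doob decompositions $S=M^n+A^n$, and pass to a limit. Two steps need a different argument when $p>1$.

\emph{Localization.} For $q<\infty$ the set $\{\|H\|_q\le1\}$ is not convex, and refining a partition may decrease $V_p$. This obstructs both the classical change of measure and the convex combinations of \cite{BSV11}. We use only that a trader can switch strategies at a stopping time. We stop as soon as \emph{some} strategy has a fair conditional chance of a large gain. Before that time all gains have geometric tails, by the iteration familiar from the John--Nirenberg inequality.

\emph{The Doob decomposition.} For $p=1$ the variation of $A^n$ is by definition a sum of conditional drifts. For $p>1$ we must control increments of $A^n$ over long intervals, and these are not predictable. We cut such an increment into pieces of relative size $\eta$. In a Taylor expansion of $|x|^p$ the second order terms then carry a factor $\eta^{2-p}$, and can be absorbed precisely when $p<2$.

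Theorem \ref{prophet} rests on a similar comparison of two scales, carried out path by path. For $\theta>\frac12$ the large oscillations control the small ones, and for $\theta<\frac12$ it is the other way round.

We use standard martingale theory \cite{JS03} and the Burkholder--Davis--Gundy (BDG) inequalities freely. Constants $c,C>0$ and finite random variables $\xi$ may change from line to line. We put $\F_\infty=\F_1$, $X_\infty=X_1$, $\Delta X_t=X_t-X_{t-}$ and $\D_n=\{j2^{-n}:0\le j\le2^n\}$.

For stopping times $\sigma\le\tau$, the integrand $H\I_{]\sigma,\tau]}$ is represented by the times $(\tau_j\vee\sigma)\wedge\tau\wedge1$ and the coefficients $f_j\I_{\{\tau_{j-1}<\tau\}}$, with a zero coefficient added at either end. Hence $\|H\I_{]\sigma,\tau]}\|_q\le\|H\|_q$. If $H,H'$ vanish on $[0,\sigma]$ and $B\in\F_\sigma$, we can paste two such representations, so that $\|\I_BH+\I_{B^c}H'\|_q\le\|H\|_q\vee\|H'\|_q$.

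\section{Two preliminary results}

The first result turns the absence of a free lunch into a bound in expectation. The second, Proposition \ref{decomp}, turns this bound into a decomposition.

\begin{proposition}\label{drift}
Let $|S|\le\frac12$ and assume condition {\rm(1)} of Theorem \ref{main}. For $\eps>0$ there is a stopping time $\rho$ with $\P(\rho<\infty)\le\eps$ and $D_p(S^\rho)<\infty$.
\end{proposition}

We need three lemmas. Let $\K$ be the set of simple integrands with $\|H\|_q\le1$ and $(H\cdot S)_t-(H\cdot S)_s\ge-1$ for all $s\le t$. It is stable under the restriction and pasting operations just described.

\begin{lemma}\label{local}
In the setting of Proposition \ref{drift} there are a constant $C$ and a stopping time $\rho$ with $\P(\rho<\infty)\le\eps$ such that
$$\E(H\cdot S)_\rho\le C\,\P(\sigma<\infty)$$
for every stopping time $\sigma$ and every $H\in\K$ vanishing on $[0,\sigma]$.
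\end{lemma}

\begin{proof}
There is $c>0$ with $\P((H\cdot S)_1>c)\le\eps/2$ for all $H\in\K$. Otherwise we could choose $H^n\in\K$ violating this for $c=n$, and $H^n/n$ would contradict (1).

Call a stopping time $\sigma$ \emph{favourable} if some $H\in\K$ vanishing on $[0,\sigma]$ satisfies $\P((H\cdot S)_1>c\,|\F_\sigma)\ge\frac12$ on $\{\sigma<\infty\}$. Then $\P(\sigma<\infty)\le\eps$. The time $\infty$ is favourable, and pasting on $\{\sigma\le\sigma'\}$ shows that the minimum of two favourable times $\sigma,\sigma'$ is favourable. So the essential infimum $\rho$ of the favourable times is the limit of a decreasing sequence of them. It is a stopping time, and $\P(\rho<\infty)\le\eps$ since all values lie in $[0,1]\cup\{\infty\}$.

For $H\in\K$ and stopping times $\sigma\le\tau$ we have
\begin{equation}\label{half}
\P\big((H\cdot S)_\tau-(H\cdot S)_\sigma>c\,\big|\F_\sigma\big)\le\tfrac12\quad\text{on }\{\sigma<\rho\}.
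\end{equation}
Indeed, let $B\subseteq\{\sigma<\rho\}$ be the set where this fails. The time which equals $\sigma$ on $B$ and $\infty$ elsewhere is favourable, as $\I_BH\I_{]\sigma,\tau]}$ shows. Thus it dominates $\rho$, and $\P(B)=0$.

Given $H$ and $\sigma$ as in the statement, let $T_0=\sigma$ and
$$T_{k+1}=\inf\{t\ge T_k:(H\cdot S)_t-(H\cdot S)_{T_k}\ge c+1\}.$$
By \eqref{half}, $\P(T_{k+1}<\rho)\le\frac12\P(T_k<\rho)$. The jumps of $H\cdot S$ are at most $1$, so $(H\cdot S)_\rho\le(c+2)\sum_{k\ge0}\I_{\{T_k<\rho\}}$. The claim follows with $C=2(c+2)$.
\end{proof}

The next inequality is the heart of the decomposition. In it, $Q_p$ and $D_p$ refer to stopping times with values in $\{0,\dots,n\}$.

\begin{lemma}\label{key}
Let $1\le p<2$ and let $(A_k)_{k=0}^n$ be bounded and predictable for a filtration $(\G_k)_{k=0}^n$. Then $Q_p(A)\le C_pD_p(A)$, where $C_p$ depends only on $p$.
\end{lemma}

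\begin{proof}
Write $Q,D$ for the two quantities; both are finite. By predictability,
\begin{equation}\label{steps}
\E\sum_k|A_k-A_{k-1}|^p\le D .
\end{equation}
This settles $p=1$. For $1<p<2$ there is $c=c(p)$ such that
$$R(x,y):=|x+y|^p-|x|^p-p\,\mathrm{sign}(x)|x|^{p-1}y\le c\min(|y|^p,|x|^{p-2}y^2),$$
as one sees by scaling to $x=1$. For $x=0$ the minimum is read as $|y|^p$.

Fix $0<\eta\le\frac12$ and a partition $\pi=(\tau_j)$. We define a refinement $(\sigma_i)_{i=0}^n$, starting from $\sigma_0=0$. On $\{\tau_{j-1}\le\sigma_i<\tau_j\}$ let
$$x_i=A_{\sigma_i}-A_{\tau_{j-1}},\qquad\sigma_{i+1}=\tau_j\wedge\min\{k>\sigma_i:|A_k-A_{\sigma_i}|\ge\eta|x_i|\}.$$
On $\{\sigma_i=n\}$ let $x_i=0$, $\sigma_{i+1}=n$. Put $y_i=A_{\sigma_{i+1}}-A_{\sigma_i}$. Telescoping gives $V_p(A,\pi)=\sum_i(|x_i+y_i|^p-|x_i|^p)$. As $x_i$ is $\G_{\sigma_i}$-measurable, conditioning and H\"older's inequality yield
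\begin{equation}\label{taylor}
\E\,V_p(A,\pi)\le p\Big(\E\sum_i|x_i|^p\Big)^{1/q}D^{1/p}+\E\sum_iR(x_i,y_i).
\end{equation}

If $|y_i|<\eta|x_i|$, then $\sigma_{i+1}=\tau_j$ and $|\delta_jA|\ge(1-\eta)|x_i|\ge\eta|x_i|$. This happens at most once for each $j$. Therefore $\eta^p\sum_i|x_i|^p\le\sum_i|y_i|^p+V_p(A,\pi)$, and $\E\sum_i|x_i|^p\le2\eta^{-p}Q$.

If $|y_i|\le2\eta|x_i|$, then $R(x_i,y_i)\le c(2\eta)^{2-p}|y_i|^p$. Otherwise the single step $|A_{\sigma_{i+1}}-A_{\sigma_{i+1}-1}|$ is at least $|y_i|-\eta|x_i|\ge|y_i|/2$, and by \eqref{steps} these indices contribute at most $4cD$. Taking the supremum over $\pi$ in \eqref{taylor} we obtain
$$Q\le p\,(2\eta^{-p}Q)^{1/q}D^{1/p}+c(2\eta)^{2-p}Q+4cD .$$
Choose $\eta$ with $c(2\eta)^{2-p}\le\frac14$, and bound the first term by $\frac14Q+CD$.
\end{proof}

For a process $X$ with $|X|\le\frac12$, let $X=M^n+A^n$ be its Doob decomposition on the grid $\D_n$. Let $D^n$ be the supremum defining $D_p(X)$, restricted to partitions with values in $\D_n$. Note that $D^n\le2^n$. Given a partition, we abbreviate $d_j=\E[\delta_jX|\F_{\tau_{j-1}}]$.

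\begin{lemma}\label{doob}
Let $1\le p<2$, and put $r=p$ if $p>1$ and $r=2$ if $p=1$. For every $\D_n$-valued partition $\pi$ we have $\E\,V_p(A^n,\pi)\le CD^n$ and
$$\|M^n_1\|_{L^r}+\E\Big(\sum_j(\delta_jX-d_j)^2\Big)^{1/2}\le C(1+D^n)^{1/r},$$
where $C$ depends only on $p$.
\end{lemma}

\begin{proof}
By optional sampling $d_j=\E[\delta_jA^n|\F_{\tau_{j-1}}]$, so the first claim is Lemma \ref{key}. For $p>1$ it gives $\|M_1^n\|_{L^p}\le1+\|A^n_1\|_{L^p}\le C(1+D^n)^{1/p}$. Moreover
$$\Big(\sum_j(\delta_jX-d_j)^2\Big)^{1/2}\le V_2(M^n,\pi)^{1/2}+V_p(A^n,\pi)^{1/p}+\Big(\sum_j|d_j|^p\Big)^{1/p},$$
and the first term has expectation at most $C\|M^n_1\|_{L^p}$ by the inequalities of BDG and Doob. For $p=1$,
$$\E\sum_j(\delta_jX-d_j)^2\le\E\sum_j(\delta_jX)^2=\E X_1^2-2\,\E\sum_jX_{\tau_{j-1}}d_j\le1+D^n,$$
and for $\pi=\D_n$ the left side equals $\E(M^n_1)^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{drift}]
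Take $\rho$ from Lemma \ref{local} and let $X=S^\rho$. Fix a $\D_n$-valued partition $(\tau_j)_{j=0}^m$ and set $f_j=\mathrm{sign}(d_j)|d_j|^{p-1}\in[-1,1]$,
$$U_j=\sum_{i\le j}f_i(\delta_iX-d_i),\qquad\zeta_j=1+|(f_1,\dots,f_j)|_{\ell^q}+\max_{0\le i<j}|U_i| .$$
Then $U$ is a martingale, and $\zeta_j$ is bounded, $\F_{\tau_{j-1}}$-measurable and increasing in $j$. We split the strategy with coefficients $f_j$ into the finitely many pieces
$$H^k=\sum_jf_j\I_{\{2^k\le\zeta_j<2^{k+1}\}}\I_{]\tau_{j-1},\tau_j]},\qquad k\ge0 .$$
Clearly $\|H^k\|_q\le2^{k+1}$. Given $s<t$, let $a\le b$ be the first and last index $j$ with $2^k\le\zeta_j<2^{k+1}$ whose interval meets $]s,t]$, if there is any. During $]s,t]$ the trades $a$ and $b$ lose at most $1$ each. If $a<b$, those in between gain at least $U_{b-1}-U_a$, because $f_jd_j\ge0$. Hence
$$(H^k\cdot X)_t-(H^k\cdot X)_s\ge-2\zeta_b\ge-2^{k+2},$$
so that $2^{-k-2}H^k\I_{]0,\rho]}\in\K$. This integrand vanishes up to the stopping time $\tau_{j-1}$, where $j$ is the first index with $\zeta_j\ge2^k$ (the time being $\infty$ if there is none). Lemma \ref{local} gives
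\begin{equation}\label{gain}
\E\sum_j|d_j|^p=\sum_k\E(H^k\cdot X)_1\le C\sum_k2^k\,\P(\zeta_m\ge2^k)\le C\,\E\zeta_m .
\end{equation}

We have $\E|f|_{\ell^q}\le(1+D^n)^{1/q}$, and by BDG
$$\E\max_i|U_i|\le C\,\E\Big(\sum_jf_j^2(\delta_jX-d_j)^2\Big)^{1/2}.$$
For $p<2$ this is at most $C(1+D^n)^{1/r}$ by Lemma \ref{doob}. For $p\ge2$ it is at most $C\,\E|f|_{\ell^2}\le C\,\E|f|_{\ell^q}$. So \eqref{gain} implies $D^n\le C(1+D^n)^\gamma$, with $C$ and $\gamma<1$ independent of $n$. Thus $\sup_nD^n<\infty$.

For an arbitrary partition, round each $\tau_j$ up to $\tau_j^n\in\D_n$, and let $d_j^n$ be the corresponding conditional increments. By right continuity $\E[d^n_j|\F_{\tau_{j-1}}]\to d_j$ in $L^p$. Jensen's inequality now gives $D_p(X)\le\sup_nD^n$.
\end{proof}

\begin{proposition}\label{decomp}
Let $1\le p<2$ and let $X$ be bounded with $D_p(X)<\infty$. Then $X=M+A$, where $M$ is a martingale and $A$ is predictable with $Q_p(A)<\infty$.
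\end{proposition}

\begin{proof}
We may assume $|X|\le\frac12$. By Lemma \ref{doob} a subsequence of $(M^n_1)$ converges weakly in $L^r$. Let $\tilde M$ be the c\`adl\`ag martingale closed by the limit, and $\tilde A=X-\tilde M$. If $\tau$ is a $\D_m$-valued stopping time, then $A^n_\tau=X_\tau-\E[M_1^n|\F_\tau]$, $n\ge m$, converges weakly to $\tilde A_\tau$ along the subsequence. Weak lower semicontinuity of the $L^p$-norm gives $\E\,V_p(\tilde A,\pi)\le CD_p(X)$ for all $\D_m$-valued partitions. Rounding up and applying Fatou's lemma, we get $Q_p(\tilde A)<\infty$.

It remains to correct the jumps. Every c\`adl\`ag path satisfies
\begin{equation}\label{jumps}
\sum_t|\Delta\tilde A_t|^p\le\liminf_nV_p(\tilde A,\D_n),
\end{equation}
so the left side is integrable. Let $Y$ be the predictable projection of $\Delta\tilde A$. It vanishes outside the disjoint graphs of countably many predictable times $T$, where $Y_T=\E[\Delta\tilde A_T|\F_{T-}]$. By Jensen's inequality $Z=\Delta\tilde A-Y$ satisfies $\E\sum_t|Z_t|^p<\infty$.

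An optional process $Z$ with zero predictable projection and $\E(\sum_tZ_t^2)^{1/2}<\infty$ is the jump process of a purely discontinuous local martingale $J$ \cite[Theorem I.4.56]{JS03}. This applies here as $p\le2$. For the same reason BDG shows that $J$ is a martingale with
$$\E|\delta_jJ|^p\le C\,\E\sum_{\tau_{j-1}<t\le\tau_j}|Z_t|^p,$$
so that $Q_p(J)<\infty$. Put $M=\tilde M+J$ and $A=\tilde A-J$. Then $A=A_-+Y$ is predictable.
\end{proof}

\section{Estimates for the paths}

The proof of the next result follows the scheme of Taylor's theorem on Brownian motion \cite{Ta72}, with time replaced by a random clock. The tail bound \eqref{tail} comes from the usual chaining of exit times; compare the John--Nirenberg inequalities of \cite{Le22}. Note that $\psi_p$ is increasing, $\psi_p(x)\le x^p$ and $\psi_p(2x)\le C\psi_p(x)$. In particular the paths of finite $\psi_p$-variation form a vector space.

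\begin{proposition}\label{psi}
If $p>1$ and $Q_p(A)<\infty$, then $A$ has a.s.\ finite $\psi_p$-variation.
\end{proposition}

\begin{proof}
Let $\eps>0$. After scaling we may assume $Q_p(A)\le\eps$. We restrict $A$ to a dyadic grid and relabel it as $(A_k,\G_k)_{k=0}^n$. All constants below depend only on $p$.

\emph{The clock.} Define $Z_n=0$ and, going backwards,
$$Z_k=\operatorname*{ess\,sup}_{k<\tau\le n}\E\big[|A_\tau-A_k|^p+Z_\tau\,\big|\G_k\big].$$
These optimal stopping problems have a finite horizon, so they have optimal times. Following these times from $k=0$ gives a partition $\pi$ with $\E Z_0=\E\,V_p(A,\pi)\le\eps$. The choice $\tau=k+1$ shows that $Z$ is a supermartingale. Let $v$ be the predictable increasing process with $v_0=0$ for which $Z+v$ is a martingale. For stopping times $\sigma\le\tau\le n$,
\begin{equation}\label{control}
\E\big[|A_\tau-A_\sigma|^p\,\big|\G_\sigma\big]\le\E[Z_\sigma-Z_\tau|\G_\sigma]=\E[v_\tau-v_\sigma|\G_\sigma].
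\end{equation}
The clock is $w_k=v_k+\sum_{i\le k}|A_i-A_{i-1}|^p$. It satisfies $\E w_n\le2\eps$.

\emph{A tail bound.} For a stopping time $\sigma$ and $h>0$ let
$$\Gamma=\max\{|A_k-A_\sigma|:k\ge\sigma,\ w_k-w_\sigma\le h\},$$
with $\Gamma=0$ if $\sigma=\infty$. We claim that
\begin{equation}\label{tail}
\P\big(\Gamma>9\,m^{1/q}h^{1/p}\big)\le e^{-m/8},\qquad m=1,2,\dots
\end{equation}
Let $a=(8h/m)^{1/p}$, $\sigma_0=\sigma$ and $\sigma_i=\min\{k>\sigma_{i-1}:|A_k-A_{\sigma_{i-1}}|\ge a\}$. Call step $i$ \emph{quick} if $\sigma_i<\infty$ and $v_{\sigma_i}-v_{\sigma_{i-1}}\le a^p/2$. Since $v$ is predictable, the last $k$ with $v_k-v_{\sigma_{i-1}}\le a^p/2$ is a stopping time $\tau$. By \eqref{control}, applied to $\sigma_{i-1}$ and $\tau\wedge\sigma_i$, step $i$ is quick with probability at most $\frac12$ given $\G_{\sigma_{i-1}}$.

On the event $\{\sigma_m<\infty,\ w_{\sigma_m}-w_\sigma\le h\}$ at most $2h/a^p=m/4$ of the first $m$ steps are not quick. By the Azuma--Hoeffding inequality this event has probability at most $e^{-m/8}$. Outside it, fewer than $m$ steps are completed while $w-w_\sigma\le h$. Each overshoots $a$ by at most one jump of $A$, and the $p$-th powers of these jumps add up to at most $h$. Hence $\Gamma\le ma+m^{1/q}h^{1/p}\le9m^{1/q}h^{1/p}$, which proves \eqref{tail}.

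\emph{Summation.} For $l\ge0$ and $0\le i<2^l$, let $\Gamma_{l,i}$ correspond to $h=2^{1-l}$ and $\sigma=\min\{k:w_k\ge i2^{-l}\}$. Put $m_l=\lceil32\log(l+2)\rceil$ and $\gamma_l=9m_l^{1/q}2^{(1-l)/p}$. Since $p/q=p-1$, we have $\psi_p(2\gamma_l)\le C2^{-l}$. By \eqref{tail}, the variable $\Xi=\sum_{l,i}(2\Gamma_{l,i})^p\I_{\{\Gamma_{l,i}>\gamma_l\}}$ satisfies
$$\E\,\Xi\le C\sum_l\sum_{m\ge m_l}(m+1)^{p-1}e^{-m/8}\le C\sum_l(l+2)^{-2}\le C.$$

Consider a path with $w_n\le1$ and a family of non-overlapping grid intervals $[s,t]$. If $w_s=w_t$, then $A_s=A_t$. Every other interval has a \emph{type} $(l,i)$, defined by $2^{-l-1}<w_t-w_s\le2^{-l}$ and $i2^{-l}\le w_s<(i+1)2^{-l}$. It satisfies $|A_t-A_s|\le2\Gamma_{l,i}$, and at most two intervals share a type. If $\Gamma_{l,i}\le\gamma_l$, then $\psi_p(|A_t-A_s|)\le C(w_t-w_s)$. So the $\psi_p$-variation on the grid is at most $C+2\Xi$ on $\{w_n\le1\}$.

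It follows that this variation exceeds $\lambda$ with probability at most $2\eps+C/\lambda$. Refine the grid, use right continuity, and let $\lambda\to\infty$. The $\psi_p$-variation of $A$ is then infinite with probability at most $2\eps$, and this event is not affected by the scaling.
\end{proof}

We now prepare the proof of Theorem \ref{prophet}. Say that a process has property $(G_\theta)$ if it satisfies condition (1) of that theorem. These processes form a vector space.

\begin{lemma}\label{Gtheta}
Let $1<p<\infty$ and $\theta=1/q$. Every semi-martingale has $(G_\theta)$. If $X$ has $(G_\theta)$, then the following hold.
\begin{enumerate}
\item[(a)] If $H^{k,l}$, $k,l\ge1$, are simple integrands with $|H^{k,l}|\le1$ and at most $2^k$ trades, then $|(H^{k,l}\cdot X)_1|\le\xi\,(2^k+2^l)^\theta$ for all $k,l$.
\item[(b)] $X$ is a good $p'$-integrator for every $p'>p$.
\item[(c)] If $X$ is predictable, then $\#\{t:|\Delta X_t|\ge\eps\}\le\xi\eps^{-p}$ for all $\eps>0$.
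\end{enumerate}
\end{lemma}

\begin{proof}
A semi-martingale is the sum of a finite variation process and a local martingale $M$ with bounded jumps \cite[I.4.17]{JS03}. By stopping we may assume that $[M]_1$ is bounded. By BDG each moment of $(H^N\cdot M)_1$ is then bounded in $N$, and the Borel--Cantelli lemma gives $(G_\theta)$.

(a) There are $2m-1\le2^m$ pairs with $k\vee l=m$. Assign distinct numbers $N\in[2^m,2^{m+1})$ to them, put $H^N=0$ for the unused $N$, and apply $(G_\theta)$.

(b) Let $q'$ be conjugate to $p'$, so that $\theta<1/q'$. Passing to subsequences, it suffices to consider integrands with $\|H^l\|_{q'}<4^{-l}$. At most $2^k$ coefficients $f$ of $4^lH^l$ satisfy $2^{-k}<|f|^{q'}\le2^{1-k}$. Thus $4^lH^l=\sum_{k\ge1}2^{(1-k)/q'}H^{k,l}$ with $H^{k,l}$ as in (a), and $|(H^l\cdot X)_1|\le\xi\,4^{-l}2^{l\theta}\to0$.

(c) By symmetry we consider positive jumps. Let $T_1,T_2,\dots$ be the successive times with $\Delta X\ge2^{-l}$, let $T_0=0$, and let $n_l$ be the number of these jumps. Each $T_i$, $i\ge1$, is predictable, hence announced by stopping times $T_i^n$, which eventually exceed $1$ where $T_i=\infty$. Restrict $\sum_{1\le i\le2^k}\I_{]T^n_i\vee T_{i-1},T_i]}$ to $[0,1]$. As $n\to\infty$, its gain converges a.s.\ to the sum of the first $n_l\wedge2^k$ of the jumps. Choose $n$ such that the error exceeds $1$ with probability at most $2^{-k-l}$, and call the resulting integrand $H^{k,l}$.

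By (a) and Borel--Cantelli, $2^{-l}(n_l\wedge2^k)\le\xi(2^k+2^l)^\theta$ for all $k,l$. The least $k\ge1$ with $2^k\ge n_l$ gives $n_l+2^l\le\xi\,2^l(n_l+2^l)^\theta$. Since $1-\theta=1/p$, we get $n_l\le\xi\,2^{lp}$. This suffices, as each path is bounded.
\end{proof}

The last lemma concerns a single c\`adl\`ag path $X$. Relating level crossings to trading gains goes back to Doob; for its use in pathwise variation estimates see Vovk \cite{Vo11}. For $\eps>0$ let
$$\sigma_0=0,\quad\sigma_{i+1}=\inf\{t>\sigma_i:|X_t-X_{\sigma_i}|\ge\eps\},\quad K(\eps)=\#\{i\ge1:\sigma_i\le1\}.$$
If $|X_t-X_s|\ge2\eps$, then $]s,t]$ contains some $\sigma_i$. Consequently
\begin{equation}\label{count}
\text{at most $K(\eps)$ non-overlapping intervals have $|X_t-X_s|\ge2\eps$.}
\end{equation}
Fix $b\ge\eps$. Put $x_0=0$ and, for $0\le i\le K(\eps)$,
$$y_i=X_{\sigma_{i+1}\wedge1}-X_{\sigma_i},\qquad z_i=x_i+y_i,\qquad x_{i+1}=z_i\I_{\{|z_i|<b\}} .$$
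If $|z_i|\ge b$ we call $\sigma_{i+1}\wedge1$ a \emph{reset}. So $x_i$ is the displacement since the last reset (or since time $0$), and $G=\sum_ix_iy_i$ is the gain from at most $K(\eps)+1$ trades of size less than $b$.

\begin{lemma}\label{scales}
With this notation,
\begin{align}
\eps^2K(\eps)&\le2|G|+b^2+8b^2\sum_{k\ge0}2^kK(2^{k-1}b),\label{down}\\
b^2K(4b)&\le2|G|+4\eps^2(K(\eps)+1)+12\sum_t\min(|\Delta X_t|^2,\,b|\Delta X_t|).\label{up}
\end{align}
\end{lemma}

\begin{proof}
Let $\Phi(x)=x^2$ for $|x|\le2b$ and $\Phi(x)=4b|x|-4b^2$ otherwise. Put $R_i=\Phi(z_i)-\Phi(x_i)-2x_iy_i$. Telescoping gives
\begin{equation}\label{ito}
2G+\sum_iR_i=\Phi(x_{K(\eps)+1})+\sum_{|z_i|\ge b}\Phi(z_i).
\end{equation}
As a function of $y_i$, the remainder $R_i$ is convex, and it equals $y_i^2$ for $|y_i|\le b$. Hence $R_i\ge0$, and $R_i\ge\eps^2$ for $i<K(\eps)$. The $z_i$ in the last sum are increments over non-overlapping intervals. By \eqref{count}, at most $K(2^{k-1}b)$ of them have modulus in $[2^kb,2^{k+1}b)$. Since $\Phi(z)\le4b|z|$ and $\Phi(x_{K(\eps)+1})\le b^2$, we obtain \eqref{down}.

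From time $0$ or a reset until just before the next reset, the path stays at distance less than $b+\eps\le2b$ from its starting value. So $|X_t-X_s|\ge4b$ forces a reset in $]s,t]$, and the right side of \eqref{ito} is at least $b^2K(4b)$. On the other hand $R_i\le\min(y_i^2,6b|y_i|)$, because $\Phi''\le2$ and $|\Phi'|\le4b$. If $|y_i|\le2\eps$, this is at most $4\eps^2$. Otherwise $|y_i|\le2|\Delta X_{\sigma_{i+1}}|$. This proves \eqref{up}.
\end{proof}

\section{Proof of the main Theorems}

We prove the positive assertions here. The three counterexamples are in the Appendix.

\begin{proof}[Proof of Theorem \ref{main}]
The implication $(2)\Rightarrow(1)$ is trivial. Condition (1) survives stopping and scaling, so $(1)\Rightarrow(3)$ follows from Proposition \ref{drift}.

Let $p\ge2$ and assume (3). With $X=S^\rho$ write $(H\cdot X)_1=\sum_jf_jd_j+\sum_jf_j(\delta_jX-d_j)$. H\"older's inequality, orthogonality and $|f|_{\ell^2}\le|f|_{\ell^q}$ give
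$$\E|(H\cdot X)_1|\le\|H\|_q\big(D_p(X)^{1/p}+2\|X\|_\infty\big).$$
As $X=S$ with probability at least $1-\eps$, we obtain (2).

Let $p<2$ and assume (3). Proposition \ref{decomp} gives stopping times $\rho_k'$ with $\P(\rho'_k<\infty)\le2^{-k}$ and decompositions $S^{\rho'_k}=M^{(k)}+A^{(k)}$. Put $\rho_0=0$ and $\rho_k=\inf_{i\ge k}\rho_i'$. These times increase and are a.s.\ eventually infinite. Set
$$A=\sum_{k\ge1}\big((A^{(k)})^{\rho_k}-(A^{(k)})^{\rho_{k-1}}\big),\qquad M=S-A .$$
Then $M$ is a local martingale, $A$ is predictable, and
\begin{equation}\label{locQ}
Q_p(A^{\rho_k})<\infty\quad\text{for all }k,
\end{equation}
because $Q_p^{1/p}$ is subadditive and does not increase under stopping. This gives (4).

The difference of two such predictable processes $A$ is a predictable, hence continuous, local martingale with tight $p$-variation. As $p<2$, its quadratic variation along $\D_n$ tends to $0$ in probability. So it vanishes, which proves uniqueness.

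Finally $(4)\Rightarrow(2)$. Indeed, local martingales are good integrators, $\|H\|_\infty\le\|H\|_q$, and $|(H\cdot A)_1|\le|f|_{\ell^q}V_p(A,\pi)^{1/p}$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{general} and \ref{paths}\,(1)]
The implications $(3)\Rightarrow(2)\Rightarrow(1)$ are proved as above. Assume (1). Following \cite{BSV11} we remove the finite variation process $J_t=\sum_{s\le t}\Delta S_s\I_{\{|\Delta S_s|\ge1\}}$. If $\|H^n\|_q\to0$, then $\sup_t|(H^n\cdot J)_t|\to0$ a.s. Hence the locally bounded process $S-J$ satisfies condition (1) of Theorem \ref{main}. We obtain
\begin{equation}\label{MAJ}
S=M+A+J,
\end{equation}
where $A$ is predictable and satisfies \eqref{locQ}. So $A+J$ has tight $p$-variation. For $p>1$, Proposition \ref{psi} shows that $A$, and with it $A+J$, has finite $\psi_p$-variation.
\end{proof}

\begin{proof}[Proof of Corollary \ref{young}]
Suppose that $S=M+A$, where $A$ has finite $p$-variation and $p<2$. Choose $q'>2$ with $1/p+1/q'>1$. Young's inequality \cite{Yo36} bounds $|(H\cdot A)_1|$ by $C\|H\|_{q'\text{-var}}$ times the $p$-variation norm of the path of $A$. Also $\|H\|_\infty\le\|H\|_{q'\text{-var}}$, as $H_0=0$. This gives continuity. Conversely, $\|H\|_{q\text{-var}}\le2\|H\|_q$. So continuity for some $q>2$ makes $S$ a good $p$-integrator with $p<2$, and Theorem \ref{paths}\,(1) applies.
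\end{proof}

\begin{proof}[Proof of Theorem \ref{prophet}]
The implication $(2)\Rightarrow(1)$ follows from Lemma \ref{Gtheta} and $|(H^N\cdot A)_1|\le TV_N(A)$.

Assume (1) and define $p\neq2$ by $\theta=1/q$. We shall apply Lemma \ref{scales} to a process $X$ with $(G_\theta)$, taking $\eps=2^{-l}$ and $b=L\eps$, where $L=2^m\ge2$ is a constant to be chosen. Put $a_l=2^{-lp}K(2^{-l})$ for $l\in\mathbb Z$. On each path $a_l=0$ for all sufficiently negative $l$. If $\sup_la_l<\infty$, then by \eqref{count} the $j$-th largest increment over any non-overlapping intervals is at most $\xi j^{-1/p}$, so that $TV_N(X)=O(N^\theta)$. Our aim is therefore to bound $(a_l)$.

Let $H^{k,l}$ hold the position $x_i/b$ on $]\sigma_i\wedge1,\sigma_{i+1}\wedge1]$ for $i<2^k$, $i\le K(\eps)$. Its gain is $G/b$ as soon as $2^k>K(\eps)$. Lemma \ref{Gtheta}\,(a) and $p\theta=p-1$ give
\begin{equation}\label{Gbound}
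|G|\le\xi\,b\,(K(\eps)+2^l)^\theta\le\xi\,\eps^{2-p}(a_l+1)^\theta,\qquad l\ge1 .
\end{equation}
Here and below $\xi$ may depend on $L$, but not on $l$.

\emph{Case 1: $\theta>\frac12$, that is, $p>2$.} Take $X=S$ and let $a_l^*=\max_{j\le l}a_j<\infty$. Multiplying \eqref{down} by $\eps^{p-2}$ and using \eqref{Gbound}, we get
$$a_l\le\xi(a^*_l+1)^\theta+L^2+CL^{2-p}a_l^*,\qquad l\ge1,$$
where $C$ depends only on $p$. Choose $L$ with $CL^{2-p}\le\frac12$. The right side increases with $l$, so $\frac12a_l^*\le a_0^*+\xi(a_l^*+1)^\theta+L^2$. As $\theta<1$, the sequence $(a_l^*)$ is bounded. This is (2) with $M=0$.

\emph{Case 2: $\theta<\frac12$, that is, $1<p<2$.} Fix $p<p'<r<2$. By Lemma \ref{Gtheta}\,(b), $S$ is a good $p'$-integrator. So it has a decomposition \eqref{MAJ} in which $A$ is predictable and has finite $r$-variation. Take $X=A$. It has $(G_\theta)$ because $M+J$ is a semi-martingale. Lemma \ref{Gtheta}\,(c), summed over dyadic ranges of the jump size, gives
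$$\sum_t\min(|\Delta A_t|^2,\,b|\Delta A_t|)\le\xi\,b^{2-p}.$$
Multiplying \eqref{up} by $\eps^{p-2}$ and using \eqref{Gbound}, we get
$$L^2(4L)^{-p}a_{l-m-2}\le\xi(a_l+1)^\theta+4(a_l+1)+\xi\le5a_l+\xi .$$
Thus $a_l\le\kappa\,a_{l+m+2}+\xi$ for all $l\ge0$, where $\kappa=5\cdot4^pL^{p-2}$. Choose $L$ so large that
$$\kappa\,(4L)^{r-p}=5\cdot4^rL^{r-2}\le\tfrac12 .$$
Then $\kappa\le\frac12$, and iteration gives $a_l\le\kappa^na_{l+n(m+2)}+2\xi$. Finite $r$-variation implies $a_j=O(2^{j(r-p)})$, so the first term tends to $0$ as $n\to\infty$. Hence $(a_l)$ is bounded, and $TV_N(A+J)=O(N^\theta)$.
\end{proof}

\section*{Appendix: Three counterexamples}

Each example is considered in the augmented filtration of the driving Poisson processes or Brownian motion. We use the following criterion twice. Let $1<p<\infty$ and $S=\sum_kY^k$ with $\sum_k\E\sup_t|Y^k_t|<\infty$. Suppose that for all stopping times $\sigma\le\tau\le1$, with $h=\E[\tau-\sigma|\F_\sigma]$,
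\begin{equation}\label{crit}
\big|\E[Y^k_\tau-Y^k_\sigma|\F_\sigma]\big|\le C\min(2^{-k/p},\,2^{k/q}h).
\end{equation}
Splitting the sum over $k$ at $2^k=1/h$ gives $|\E[S_\tau-S_\sigma|\F_\sigma]|^p\le Ch$. Hence $D_p(S^\rho)\le C$ for every stopping time $\rho$. If $S$ is locally bounded, it is then a good $p$-integrator by Theorem \ref{main}.

\subsection*{No decomposition for $p\ge2$}
Let $P^k$, $k\ge1$, be independent Poisson processes with rates $2^k$, and let $Y^k=2^{-k/p}((-1)^{P^k}-1)$. The series $S=\sum_kY^k$ converges uniformly and is bounded. The process $Y^k_t+2^{1+k/q}\int_0^t(-1)^{P^k_s}ds$ is a martingale. So \eqref{crit} holds, and $S$ satisfies (1)--(3) of Theorem \ref{main}.

Since $2^{-k}P^k_1\to1$ a.s., we have $\sum_t|\Delta S_t|^p=2^p\sum_k2^{-k}P_1^k=\infty$ a.s. However, the jumps of a local martingale are a.s.\ in $\ell^2\subseteq\ell^p$. By \eqref{jumps} and Fatou's lemma, those of a process with tight $p$-variation are a.s.\ in $\ell^p$ as well. Thus (4) fails.

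\subsection*{Proof of Theorem \ref{paths}\,(2)}
Let $W$ be a Brownian motion. To a dyadic interval $I=[a,a+h]\subseteq[0,1]$ we attach
$$e_I=\mathrm{sign}(2W_{a-h/2}-W_{a-h}-W_a)\quad\text{if }a>0,\qquad e_I=0\quad\text{if }a=0 .$$
The Haar coefficients of $W$ are independent, so the $e_I$ with $a>0$ are independent fair signs. Each of them is $\F_a$-measurable and independent of $\F_{a-h}$. For $k\ge1$ let $Y^k$ start at $0$ and be affine, with increment $e_I|I|^{1/p}$, on each dyadic interval $I$ of length $2^{-k}$.

The process $Y^k$ is adapted and has slope at most $2^{k/q}$. It stays within $2\cdot2^{-k/p}$ of the martingale $\E[Y^k_1|\F_t]$, since only the current and the next interval contribute to the difference. This gives \eqref{crit}. By Doob's inequality it also gives $\|\sup_t|Y^k_t|\|_{L^2}\le C2^{k/2-k/p}$, which is summable as $p<2$. So $S=\sum_kY^k$ is a continuous good $p$-integrator.

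For a dyadic interval $J=[u,u']$ let $Z_J=\sum_{I\subseteq J}e_I|I|^{1/p}$. Summing the slopes of the coarser levels shows that
\begin{equation}\label{coarse}
|S_{u'}-S_u-Z_J|\le C|J|^{1/p}.
\end{equation}
Suppose $u>0$ and let $m$ be a power of $2$. With probability $2^{-m}$ all $m$ dyadic subintervals of length $|J|/m$ have sign $+1$, and then they contribute $m^{1/q}|J|^{1/p}$ to $Z_J$. The rest of $Z_J$ is independent of them and symmetric. Thus
$$\P\big(Z_J\ge m^{1/q}|J|^{1/p}\big)\ge2^{-m-1}.$$

Fix $t\in(0,1)$. For large $n$ let $J_n$ be the leftmost dyadic interval of length $4^{-n}$ inside $(t+4^{-n},t+4^{1-n})$, and let $m_n$ be the largest power of $2$ not exceeding $\log_2n$. The $J_n$ are disjoint, so the $Z_{J_n}$ are independent, and $\sum_n2^{-m_n}=\infty$. By Borel--Cantelli and \eqref{coarse}, a.s.\ for infinitely many $n$ one endpoint $u$ of $J_n$ satisfies $|S_u-S_t|\ge c(\log n)^{1/q}4^{-n/p}$. For these $u$,
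\begin{equation}\label{lil}
\psi_p(|S_u-S_t|)\ge c\,(u-t),
\end{equation}
where $c>0$ depends only on $p$.

By Fubini's theorem, on almost every path almost every $t$ is the left end of arbitrarily short intervals satisfying \eqref{lil}. Vitali's covering theorem provides finite disjoint families of such intervals, as short as we please and of total length at least $\frac12$. As $S$ is continuous and $\varphi/\psi_p\to\infty$ at $0$, the $\varphi$-variation of $S$ is a.s.\ infinite.

Now let $M$ be a local martingale. It is continuous, since the filtration is Brownian. From \eqref{coarse} and $\E Z_J^2\le C|J|^{2/p}$ we get $\E\,V_2(S,\D_n)\le C2^{n(1-2/p)}$, so $V_2(S,\D_n)\to0$ a.s. On the set where $S-M$ has finite $\varphi$-variation we also have $V_2(S-M,\D_n)\to0$, because $x^2/\varphi(x)\to0$. Almost surely on this set, $[M]_1=0$ and hence $S-M=S$. So the set is null.

\subsection*{The exponent $\theta=\frac12$}
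Let $W$ be a Brownian motion with $W_0$ uniformly distributed on $[0,2\pi]$, and put
$$S=g(W)-g(W_0),\qquad g(x)=\sum_{k\ge1}2^{-k}\sin(2^kx).$$
The partial sums satisfy $|g-g_n|\le2^{-n}$, $|g_n'|\le n$ and $|g_n''|\le2^{n+1}$. Let $H^N$ be as in Theorem \ref{prophet}\,(1) and $4^{n-1}\le N<4^n$. It\^o's formula for $g_n(W)$ gives
$$|(H^N\cdot S)_1|\le2N2^{-n}+2^n+\Big|\int_0^1H^N_tg_n'(W_t)\,dW_t\Big| .$$
The last term exceeds $2^n$ with probability at most $2\exp(-4^n/(2n^2))$, which is summable over $N$. So $S$ has $(G_{1/2})$.

If $U$ is uniform on $[0,2\pi]$, then $g(U+h)-g(U)$ is a lacunary trigonometric series in $U$ with second moment $2\sum_k4^{-k}\sin^2(2^{k-1}h)$. This is at most $Ch^2\log(2+1/|h|)$, and for $|h|\le\frac12$ it is at least $ch^2\log(1/|h|)$. For series with frequencies $2^k$ the $L^1$- and $L^2$-norms are equivalent \cite[Chapter V, \S8]{Zy59}. Moreover $W_t$ is uniform modulo $2\pi$ and independent of the later increments.

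Let $\pi_N=(i/N)_{i=0}^N$. By these facts, for large $N$ the sum $V_1(S,\pi_N)$ has mean at least $c\sqrt{N\log N}$ and $L^2$-norm at most $C\sqrt{N\log N}$. The Paley--Zygmund inequality gives
$$\P\big(V_1(S,\pi_N)\ge c\sqrt{N\log N}\big)\ge c .$$
For any local martingale $M$, the variables $N^{-1/2}V_1(M,\pi_N)\le V_2(M,\pi_N)^{1/2}$ are bounded in probability. Hence $N^{-1/2}TV_N(S-M)$ is not, and condition (2) of Theorem \ref{prophet} fails.

\end{document}
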